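\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{oq}{Open Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Din}{\Delta_{\mathrm{in}}}
\newcommand{\Dout}{\Delta_{\mathrm{out}}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rev}{rev}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\title{How large must edge weights be to keep the shortest paths\\ of a sparse or planar graph?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{preserver} of a weighted graph $G$ is a reweighting of its edges under which every shortest path is also shortest in $G$. Bernstein, Bodwin and Wein found $n$-node graphs with $O(n)$ edges whose preservers all have aspect ratio $2^{\Omega(n)}$, and Lin showed that dense directed graphs can require $2^{\Theta(n^2)}$. In these constructions each edge contributes a constant factor. We show that an edge can contribute much more, and we determine how much:
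\begin{itemize}
\item Planar graphs, directed or undirected, can require aspect ratio $2^{\Omega(n\log n)}$. This is optimal, and it answers a question of Lin.
\item For directed or undirected graphs with $n$ nodes and $m$ edges, the worst case is $2^{\Theta(m\log(n^2/m))}$ throughout the range $n\le m\le\binom n2$.
\end{itemize}
The same bounds hold for integer weights on DAGs.

We also give tight bounds for preservers of stretch $1+\eps$, at every density and for every $\eps$ below an absolute constant. Here the directed and undirected answers differ. For example, dense directed graphs still require $2^{\Theta(n^2)}$, while for undirected graphs the answer is $2^{\Theta(n\min\{n,\sqrt{\log(1/\eps)}\})}$.
\end{abstract}

\section{Introduction}

Algorithms for shortest paths are often sensitive to the size of the edge weights. Scaling and bucketing methods, for example, typically spend one phase on each order of magnitude. It is therefore natural to ask whether the weights of a graph can be replaced by smaller ones that select the same paths. Bernstein, Bodwin and Wein \cite{BBW} introduced the following model for this question.

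\begin{definition}[Aspect Ratio]
The \emph{aspect ratio} of a positively weighted graph is its largest edge weight divided by its smallest.
\end{definition}

\begin{definition}[Preserver]
Let $G=(V,E,w)$ and $H=(V,E,w_H)$ have positive weights. We call $H$ a \emph{preserver} of $G$ if every shortest path of $H$ is a shortest path of $G$.
\end{definition}

Their main theorem gives directed and undirected graphs, with $n$ nodes and $O(n)$ edges, whose preservers all have aspect ratio $2^{\Omega(n)}$. They also showed that aspect ratio $O(n)$ suffices for DAGs. Wang and Wein \cite{WW} proved that DAGs nevertheless require weights $2^{\Omega(n)}$ if the weights must be integers. Lin \cite{Lin} then used dense graphs to obtain the tight bound $2^{\Theta(n^2)}$, both for aspect ratio in directed graphs and for integer weights in DAGs.

All of these lower bounds spend a constant number of edges to double some quantity, so none of them exceeds $2^{O(m)}$ on a graph with $m$ edges. The standard upper bound from Cramer's rule is $2^{O(m\log n)}$. For planar graphs, Lin proved that $2^{O(n)}$ suffices when the treewidth is bounded, and asked whether it suffices in general. This leaves the following questions.

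\paragraph{Main Questions:}
\begin{itemize}
\item \emph{Can a graph with $m$ edges require aspect ratio $2^{\omega(m)}$? Can a planar graph?}
\item \emph{What is the right bound in terms of both $n$ and $m$, and how does it change when a small error is allowed?}
\end{itemize}

Throughout the paper, logarithms are binary, $n$ is sufficiently large, and $n\le m\le\binom n2$. An \emph{$(n,m)$-graph} is a simple graph with $n$ nodes and at most $m$ edges. A directed graph may contain both $(u,v)$ and $(v,u)$.

\subsection{Exact Preservers}

Our first result answers Lin's question, and shows that Cramer's rule gives the truth even for planar graphs.

\begin{theorem}[Optimal lower bound for planar graphs]\label{thm:planar}
There are $n$-node planar graphs, both undirected and directed, whose preservers all have aspect ratio $2^{\Omega(n\log n)}$. There are $n$-node planar DAGs whose integer-weighted preservers all have maximum weight $2^{\Omega(n\log n)}$.
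\end{theorem}

The logarithmic factor must disappear as the graph becomes dense. Our second result gives the rate at which it does.

\begin{theorem}[Tight bound at every density]\label{thm:density}
Every directed or undirected $(n,m)$-graph has a preserver with integer weights at most $(n^2/m)^{O(m)}$. There are $(n,m)$-graphs, both undirected and directed, whose preservers all have aspect ratio $(n^2/m)^{\Omega(m)}$. The same lower bound holds for the maximum weight of integer-weighted preservers of DAGs.
\end{theorem}

At $m=\Theta(n^2)$ this agrees with Lin's bound. Whenever $m=o(n^2)$, the lower bound is $2^{\omega(m)}$.

\subsection{Preservers with Stretch}

The following relaxation is also from \cite{BBW}.

\begin{definition}[Preserver with Stretch]
A positive reweighting $H$ of $G$ is a \emph{$(1+\eps)$-stretch preserver} if every shortest $s\leadsto t$ path $P$ of $H$ has $w(P)\le(1+\eps)\dist_G(s,t)$.
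\end{definition}

Lower bounds of $2^{\Omega(n)}$ are known for directed graphs and integer-weighted DAGs at any stretch, and for undirected graphs at stretch $13/12$ \cite{BBW,WW}. We obtain tight bounds for all small $\eps$. In the next two theorems, $0<\eps\le\eps_0$ for an absolute constant $\eps_0$, and
\[\lambda=\log(1/\eps).\]
All implied constants are absolute, so $\eps$ may depend on $n$.

\begin{theorem}[Tight bound for approximation in directed graphs]\label{thm:dir}
Let $R=\min\{n^2/m,\lambda\}$. Every directed $(n,m)$-graph has a $(1+\eps)$-stretch preserver with integer weights at most $R^{O(m)}$, and some require aspect ratio $R^{\Omega(m)}$. The same lower bound holds for integer weights on DAGs.
\end{theorem}

Undirected graphs behave differently. Increasing the average degree beyond about $\sqrt\lambda$ makes the problem no harder.

\begin{theorem}[Tight bound for approximation in undirected graphs]\label{thm:undir}
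Let $d=\min\{m/n,\sqrt\lambda/2\}$ and $R=\min\{n/d,\lambda/d^2\}$. Every undirected $(n,m)$-graph has a $(1+\eps)$-stretch preserver with integer weights at most $R^{O(dn)}$, and some require aspect ratio $R^{\Omega(dn)}$. For undirected planar graphs the tight bound is $\min\{n,\lambda\}^{\Theta(n)}$.
\end{theorem}

\subsection{Discussion: Techniques and Related Work}

Our lower bounds exploit the fact that a long shortest path adds up many edge weights at once. We find a planar grid with $O(p)$ edges in which $p$ such sums have determinant $p^{\Omega(p)}$, and we turn this determinant into a forced ratio between two edge weights. The result is analogous to the $n^{\Omega(n)}$ lower bounds for weights of threshold gates due to H\aa stad \cite{Has} and Alon and V\~u \cite{AV}. Our way of converting equations into inequalities (Lemma~\ref{lem:break}) follows the choice of signs in \cite{AV}.

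The closest work is \cite{WW,Lin}. Both papers store numbers as differences of distances and compare them by attaching a sink, as we do. Lin also uses a 2-cycle to pass from DAGs to aspect ratio, shares nodes among gadgets, and glues planar blocks along edges. In addition, Lin reports large minors in planar constraint matrices, although on instances that admit small weights. We need a large minor in one particular matrix, and we prove its existence from scratch.

The paths in our grid are a version of the consistent digital segments of Christ, P\'alv\"olgyi and Stojakovi\'c \cite{CPS}. Bodwin and Hoppenworth \cite{BH} use a similar layered graph for hopset lower bounds. We analyze the paths by repeated halving, as in fast discrete Radon transforms \cite{Bra}, and we track growth by an indefinite quadratic form, as in the cone method from dynamics \cite{Woj}. Lemma~\ref{lem:perturb} is in the spirit of Eberly, Giesbrecht and Villard \cite{EGV}, who show that random perturbations simplify the Smith form of an integer matrix. Our upper bounds combine Cramer's rule with the folklore sampling hopset \cite{UY}. Lin's treewidth bound uses a related dictionary of subpaths.

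\subsection{Open Problems}

Our bounds are tight only up to constant factors in the exponent, and the constants in our lower bounds are very small.

\begin{oq}
Is the worst-case aspect ratio for planar graphs $n^{(c+o(1))n}$ for some constant $c$, and if so, what is $c$?
\end{oq}

Lin proves that $O(m\log(2+(t+1)^2n/m))$ bits per weight suffice at treewidth $t$ \cite[Theorem 3.1]{Lin}. For planar graphs this is $O(n\log t)$, and Section~\ref{sec:approx} gives a matching lower bound. Our dense graphs do not have small treewidth.

\begin{oq}
What is the tight bound as a function of $n$, $m$ and the treewidth together?
\end{oq}

\subsection{Paper Organization}

Section~\ref{sec:warm} reduces the lower bounds to building a DAG that we call an amplifier. Section~\ref{sec:planar} builds planar amplifiers, using a determinant estimate proved in Section~\ref{sec:minor} and a lemma on integer matrices proved in the appendix. Section~\ref{sec:dense} extends the lower bound to all densities and to stretch. Section~\ref{sec:upper} proves the upper bounds.

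\section{Warm Up: From Amplifiers to Large Weights}\label{sec:warm}

For $x\in\R^E$ and a path or edge set $P$, write $x(P)=\sum_{e\in P}x(e)$. Given prices $p:V\to\R$, adding $p(v)-p(u)$ to the weight of each edge $(u,v)$ of a DAG changes no shortest path. A single edge weight in a DAG therefore means little, and we work with alternating sums around 4-cycles instead.

\begin{definition}[Port]
A \emph{port} in a weighted DAG is a tuple $(u,v;a,a')$ of distinct nodes with the following properties. The only edges at $u$ and $v$ are the four edges from $\{u,v\}$ to $\{a,a'\}$. Each of these is the unique shortest path between its endpoints. Finally,
\begin{equation}\label{eq:port}
w(v,a)-w(u,a)=w(u,a')-w(v,a')>0.
\end{equation}
We call $u,v$ the \emph{sources} of the port. Its \emph{value} is the linear form
\[\Delta(x)=x(v,a)-x(u,a)+x(u,a')-x(v,a').\]
\end{definition}

Condition \eqref{eq:port} is only a normalization. If $\Delta(w)>0$, we can arrange it by adding a constant to both edges at $u$ or to both edges at $v$. This changes no shortest path, at most doubles the largest weight, and keeps the weights integral if they were all even.

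\begin{definition}[Amplifier]
An \emph{amplifier of gain $K$} is a positively weighted DAG with an input port and an output port, having four distinct sources, such that every preserver $H$ satisfies
\[\Dout(w_H)\ge K\cdot\Din(w_H)>0.\]
It \emph{tolerates $\eps$} if this holds for every $(1+\eps)$-stretch preserver.
\end{definition}

\begin{lemma}\label{lem:convert}
Let the $(n,m)$-graph $D$ be an amplifier of gain $K$.
\begin{enumerate}
\item[(a)] Every integer-weighted preserver of $D$ has a weight of at least $K/2$.
\item[(b)] There is a directed $(n,m)$-graph whose preservers all have aspect ratio at least $K$.
\item[(c)] There is an undirected $(n,m)$-graph with disjoint edges $f,f'$, each the unique shortest path between its endpoints, such that every preserver has $w_H(f')\ge Kw_H(f)$.
\end{enumerate}
These graphs are planar if $D$ is. If $D$ tolerates $\eps$, then (a) and (b) hold for $(1+\eps)$-stretch preservers.
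\end{lemma}

\begin{proof}
(a) We have $\Din(w_H)\ge1$ and $\Dout(w_H)\le2\max_e w_H(e)$.

(b) At each port, replace $(u,a')$ and $(v,a)$ by edges $(u,v)$ and $(v,u)$, both weighted by the common value in \eqref{eq:port}. The paths $u,v,a'$ and $v,u,a$ replace the deleted edges and have the same lengths. So whenever $t$ is reachable from $s$ in $D$, the $s\leadsto t$ paths of the two graphs correspond bijectively, with equal lengths. A preserver of the new graph thus induces one of $D$ with the same stretch: give each deleted edge the length of its replacement. Under the induced weights, the value of each port is the length of its 2-cycle. One 2-cycle is therefore at least $K$ times as long as the other. In the underlying undirected graph we have only deleted $v$ and subdivided $ua'$, so planarity is kept.

(c) Start from the graph of (b). Choose integer levels that increase along every edge of $D$, with the four sources at level $0$. Add to each edge a large constant times its change in level. Then forget directions, and merge the 2-cycles into single edges $f$ and $f'$. All other edges are now much heavier than these two. If $t$ is reachable from $s$ in $D$, all forward $s\leadsto t$ paths have gained the same amount, and any path using an edge backwards has gained much more. Hence the shortest $s\leadsto t$ paths are unchanged. A preserver again induces a preserver of $D$, whose ports have values $2w_H(f)$ and $2w_H(f')$.
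\end{proof}

We use two tools to force inequalities. The first is the comparison gadget of \cite{WW,Lin}.

\begin{lemma}\label{lem:compare}
Suppose that the four edges from $\{u,v\}$ to $\{p,q\}$ are unique shortest paths in a DAG, and that
\[w(u,p)-w(u,q)<w(v,p)-w(v,q).\]
Add a sink $t$ with edges from $p$ and $q$, such that $w(q,t)-w(p,t)$ is the average of the two sides. Then the displayed inequality holds in every preserver.
\end{lemma}

\begin{proof}
The paths $u,p,t$ and $v,q,t$ are unique shortest paths. In a preserver they are strictly shorter than $u,q,t$ and $v,p,t$, respectively. Add these two inequalities.
\end{proof}

The second tool lets us work with equations. A \emph{tie} is a pair of distinct paths with the same endpoints that are the only two shortest paths between those endpoints. A vector $x\in\R^E$ is \emph{balanced} if $x(P)=x(Q)$ for every tie $\{P,Q\}$. A linear identity is \emph{forced} if it holds for every balanced $x$.

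\begin{lemma}\label{lem:break}
If the identity $\phi(x)=0$ is forced, then there are arbitrarily small perturbations of $w$ after which every preserver has $\phi(w_H)\ge0$.
\end{lemma}

\begin{proof}
The form $\phi$ lies in the span of the forms given by ties. So $\phi(x)=\sum_jc_j(x(Q_j)-x(P_j))$ for some ties whose forms are linearly independent. Exchanging the names $P_j$ and $Q_j$ where needed, we may assume $c_j\ge0$. By independence there is $z\in\R^E$ with $z(Q_j)-z(P_j)=1$ for all $j$. Adding a small positive multiple of $z$ to $w$ makes each $P_j$ a unique shortest path. Every preserver then has $w_H(Q_j)>w_H(P_j)$ for all $j$.
\end{proof}

\section{Lower Bound for Planar Graphs}\label{sec:planar}

By Lemma~\ref{lem:convert}, Theorem~\ref{thm:planar} follows from the next statement.

\begin{theorem}[Planar amplifiers]\label{thm:amp}
For every sufficiently large $b$ there is a planar amplifier with at most $b$ nodes, at most $b$ edges, and gain $b^{\Omega(b)}$.
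\end{theorem}

\paragraph{High-Level Approach:} We represent a number by the difference between the distances from a node to two fixed hubs. Gadgets meet only at the hubs, so any two numbers can be equated without creating a crossing. This lets us simulate additions at constant cost each, which by itself would give gain $2^{\Theta(b)}$. To do better we add a grid that multiplies a vector by a matrix with a large minor, at constant cost per coordinate. We then use many grids to build a linear system in which one variable is a huge multiple of another.

\subsection{Construction}

A \emph{module} is a DAG with real weights, possibly negative, drawn in the plane with two \emph{hubs} $a,a'$ on its outer face. Every edge leaving a hub must end at a sink that is not a hub. Placing modules side by side and identifying their hubs gives another module. This gluing creates no new paths between nodes of the same part, so all ties remain ties.

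A node $v$ is \emph{readable} if it has a unique shortest path $P_v$ to $a$ and a unique shortest path $P'_v$ to $a'$. Its \emph{reading} is the linear form
\[\rho_v(x)=x(P_v)-x(P'_v).\]
We use three kinds of small module.

\begin{itemize}
\item A \emph{variable module} for $c\in\R$ has one node $v$, with $w(v,a)=c$ and $w(v,a')=0$.
\item An \emph{equality module} for $c\in\R$ has one sink $t$, with $w(a,t)=0$ and $w(a',t)=c$.
\item An \emph{addition module} has parameters $c_1<c_2,c_3<c_4$ with $c_1+c_4=c_2+c_3$, and nodes $v_1,\dots,v_4$. The edges $(v_2,v_1)$, $(v_4,v_3)$, $(v_1,a)$, $(v_3,a)$ have weight $0$. The other edges are given by
\[w(v_2,v_4)=c_4-c_2,\quad w(v_1,v_3)=c_3-c_1,\quad w(v_3,a')=-c_3,\quad w(v_4,a')=-c_4.\]
This is a 4-cycle with triangles on two of its sides, so it is outerplanar.
\end{itemize}

The \emph{grid module} depends on a power of two $\ell$. For $0\le i<\ell$, let $\rev(i)$ be obtained by reversing the $\log\ell$ binary digits of $i$.

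\begin{itemize}
\item There is a node $(i,h)$ for each column $0\le i\le\ell$ and height $0\le h\le\ell+i$.
\item For $i<\ell$, the node $(i,h)$ has a \emph{rising} edge of weight $0$ to $(i+1,h+1)$. It also has a \emph{flat} edge $e$ to $(i+1,h)$, of weight $1+\rev(i)+\delta_e$. The numbers $\delta_e$ are small parameters.
\item Each node $(\ell,h)$ has an edge of weight $0$ to $a$. If $h>0$, it has a \emph{descending} edge of weight $2\ell$ to $(\ell,h-1)$. The node $(\ell,0)$ has an edge of weight $0$ to $a'$.
\item For $0\le h\le\ell$ and $0\le h'-h<\ell$, the \emph{line} $Q_{h,h'}$ is the path from $(0,h)$ to $(\ell,h')$ that rises at the $h'-h$ steps $i$ with the largest $\rev(i)$, and is flat elsewhere.
\item For each line $Q$, with last node $c$, there are two further nodes $s_Q$ and $t_Q$. Their edges are given by
\[w(s_Q,c)=w(a,t_Q)=w(Q),\qquad w(s_Q,a)=w(c,t_Q)=0.\]
\end{itemize}

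To draw the grid module, put $a$ to the right of the last column and $a'$ below it. The nodes $s_Q,t_Q$ are adjacent only to $c$ and $a$, so they can be drawn beside the edge $(c,a)$. The module has size $O(\ell^2)$. Let $M$ be the incidence matrix whose rows are the lines and whose columns are the flat and rising edges.

\subsection{Analysis}

We first identify the equations that the modules force. We then choose a linear system to simulate.

\begin{lemma}\label{lem:add}
Suppose that an identity $\rho_{u_1}=\rho_{u_2}$ or $\rho_{u_1}+\rho_{u_4}=\rho_{u_2}+\rho_{u_3}$ among readable nodes holds at $w$. Then it can be forced by gluing on $O(1)$ nodes and edges.
\end{lemma}

\begin{proof}
For the first identity, glue on an equality module for $c=\rho_{u_1}(w)$. Each $u_j$ has exactly two shortest paths to $t$, one through each hub. These ties force both readings to equal $x(a',t)-x(a,t)$.

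For the second, put $c_j=\rho_{u_j}(w)$. The pairs $\{c_1,c_4\}$ and $\{c_2,c_3\}$ have the same midpoint. If they coincide, two identities of the first kind suffice. Otherwise we may rename so that $c_1<c_2,c_3<c_4$, and glue on an addition module. Its unique shortest paths to $a$ are $v_1a$, $v_2v_1a$, $v_3a$ and $v_4v_3a$. Those to $a'$ are $v_1v_3a'$, $v_2v_4a'$, $v_3a'$ and $v_4a'$. Hence $\rho_{v_j}(w)=c_j$, and
\[(\rho_{v_2}+\rho_{v_3}-\rho_{v_1}-\rho_{v_4})(x)=x(v_2v_1v_3)-x(v_2v_4v_3).\]
The two paths on the right form a tie. It remains to force $\rho_{u_j}=\rho_{v_j}$ for each $j$, as above.
\end{proof}

\begin{lemma}\label{lem:grid}
If all $|\delta_e|$ are small enough, then the nodes $(i,h)$ and $s_Q$ are readable. Each flat edge $(u,v)$ has $\rho_v(w)-\rho_u(w)=w(u,v)$. For each line $Q$, with last node $c$, the grid module forces
\[\rho_c-\rho_{s_Q}=\sum_{\text{flat }(u,v)\in Q}(\rho_v-\rho_u).\]
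\end{lemma}

\begin{proof}
First let $\delta=0$. The only path of length $0$ from a grid node to $a$ rises to the last column and exits at once, and all others are longer. If a path has both a rising and a descending edge, we can flatten one rising step and omit one descent. This saves at least $\ell$. So the unique shortest path to $a'$ is flat up to the last column and then descends. For the same reason, a shortest path between the ends of a line never descends, and so it is the line itself. All these paths remain uniquely shortest for small $\delta$. Every line has a flat edge, so $w(Q)>0$. Thus $P_{s_Q}$ is the edge $(s_Q,a)$, and $P'_{s_Q}$ is $(s_Q,c)$ followed by $P'_c$.

Put $\bar x(u,v)=x(u,v)+x(P_v)-x(P_u)$. This vanishes on rising edges. On a flat edge we have $x(u,v)=x(P'_u)-x(P'_v)$, and so $\bar x(u,v)=\rho_v(x)-\rho_u(x)$. At $x=w$ this equals $w(u,v)$, since $w(P_u)=w(P_v)=0$. If $Q$ starts at $r$, telescoping shows that the sum in the lemma equals
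\[x(Q)+x(c,a)-x(P_r).\]
Each of $r$ and $s_Q$ has exactly two shortest paths to $t_Q$, one arriving from $c$ and one from $a$. These ties force
\[x(Q)-x(P_r)=x(a,t_Q)-x(c,t_Q)=x(s_Q,c)-x(s_Q,a).\]
The sum is therefore $x(c,a)+x(s_Q,c)-x(s_Q,a)=\rho_c(x)-\rho_{s_Q}(x)$.
\end{proof}

\begin{lemma}\label{lem:simulate}
Consider a linear system in $N$ variables, made of $O(N)$ equations $y_i+y_j=y_{j'}$ and $k$ equations $\mathbf y'=M\mathbf y$, where $\mathbf y,\mathbf y'$ are vectors of variables. Suppose that every solution has $y_2=Ky_1$, where $K>1$, and that some solution has $y_1\ne0$. Then there is a planar amplifier of gain $K$ and size $O(N+k\ell^2)$.
\end{lemma}

\begin{proof}
We may assume that each input $\mathbf y$ to $M$ vanishes on rising edges. Indeed, let $\phi(v)$ be the sum of $\mathbf y$ along the rising path from $v$ to the last column. Then $\bar{\mathbf y}(u,v)=\mathbf y(u,v)+\phi(v)-\phi(u)$ vanishes on rising edges, and $\mathbf y(Q)=\bar{\mathbf y}(Q)+\phi(r)$ for a line starting at $r$. These conversions take $O(\ell^2)$ additions.

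Fix a solution $y^*$ with $y_1^*>0$, scaled so that all its entries are small enough for Lemma~\ref{lem:grid}. Create a variable module $v_j$ for each $y_j^*$. Create two more, $o$ and $o'$, for the value $0$, and force $\rho_o=\rho_{o'}$. The form $\rho_{v_j}-\rho_o$ will represent $y_j$. By Lemma~\ref{lem:add} we can force each addition equation at constant cost. In the same way, we can represent a sum or difference of two represented forms by a new variable module.

For each equation $\mathbf y'=M\mathbf y$, glue on two grid modules, one with $\delta=\mathbf y^*$ and one with $\delta=0$. For each flat edge $e=(u,v)$, take $\rho_v-\rho_u$ in the first grid minus the same form in the second. At $w$ this equals $\mathbf y^*_e$, so we can force it to equal the form representing $\mathbf y_e$. Likewise, force the difference of the two copies of $\rho_c-\rho_{s_Q}$ to equal the form representing $\mathbf y'_Q$. By Lemma~\ref{lem:grid}, the equation is now forced.

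Take $(o,v_1;a,a')$ as the input port and $(o',v_2;a,a')$ as the output port. The identity $\Dout=K\Din$ is forced, and $\Din(w)>0$. Make the weights positive, using prices that increase rapidly in topological order. Apply Lemma~\ref{lem:break} to $\Dout-K\Din$, and normalize both ports. Finally, apply Lemma~\ref{lem:compare} with $p=a$ and $q=a'$ to ensure that $\Din>0$ in every preserver. The new sink is adjacent only to the hubs, so the graph stays planar.
\end{proof}

We need two facts about matrices. They are proved in Section~\ref{sec:minor} and in the appendix, respectively.

\begin{lemma}\label{lem:minor}
For large $\ell$, the matrix $M$ has a $p\times p$ submatrix $M_0$ with $p=\Theta(\ell^2)$ and $|\det M_0|=p^{\Omega(p)}$.
\end{lemma}

\begin{lemma}\label{lem:perturb}
Let $p$ be large, let $\beta\ge p$ be an integer, and let $B$ be a $p\times p$ integer matrix with entries of absolute value at most $2^\beta$. There is a $p\times(p+1)$ integer matrix $C$, with entries of absolute value at most $\beta^3$, such that $B'=[B\mid0]+C$ has the following properties. Its rows are linearly independent modulo every prime, and its first $p$ columns have determinant of absolute value at least $|\det B|$.
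\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:amp}]
Let $k=p^2$ and $B=M_0^k$. The entries of $B$ are at most $p^k$, so Lemma~\ref{lem:perturb} applies with $\beta=\lceil k\log p\rceil$. The kernel of $B'$ is spanned by the vector $z\in\Z^{p+1}$ of its signed maximal minors. No prime divides all entries of $z$, and
\[K:=|z_{p+1}|\ge|\det M_0|^k=p^{\Omega(pk)}.\]
Choose $u\in\Z^{p+1}$ with $u\cdot z=1$. Then $u-z/\|z\|^2$ is a real combination of the rows of $B'$. Subtracting integer multiples of these rows from $u$, we may assume that the coefficients lie in $[0,1)$. The entries of $u$ then have absolute value $p^{O(k)}$.

Consider the following system in the unknowns $\xi\in\R^{p+1}$, $y_1$ and $y_2$:
\[B'\xi=0,\qquad y_1=u\cdot\xi,\qquad y_2=\sgn(z_{p+1})\,\xi_{p+1}.\]
Its solutions are $\xi=y_1z$ and $y_2=Ky_1$, with $y_1$ arbitrary. We now write it in the form required by Lemma~\ref{lem:simulate}. Note that $y+y=y$ sets a variable to zero.

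Multiplication by $B$ takes $k$ uses of $M$, with unused inputs set to zero. Multiplication by $C$ takes $O(p^2\log p)$ additions. To compute $u\cdot\xi$ we use Yao's bucket method \cite{Yao}. Write each $|u_j|$ in base $p$, using $O(k)$ digits. For one digit position, let $S_d$ be the sum of $\sgn(u_j)\xi_j$ over those $j$ whose digit is $d$. Then $\sum_{d<p}dS_d$ is the sum of the suffix sums of $S_1,\dots,S_{p-1}$, so it takes $O(p)$ additions in all. Horner's rule combines the positions with another $O(p)$ additions each.

Lemma~\ref{lem:simulate} now gives a planar amplifier of size $O(pk)=O(\ell^6)$ and gain $\ell^{\Omega(\ell^6)}$. Choose a power of two $\ell=\Theta(b^{1/6})$ for which the size is at most $b$.
\end{proof}

\section{A Large Minor in the Grid}\label{sec:minor}

In this section we prove Lemma~\ref{lem:minor}, by showing that $M$ has $\Omega(\ell^2)$ singular values of size $\Omega(\ell^{1/4})$.

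\paragraph{High-Level Approach:} Given coefficients on the lines, we can apply $M^{\top}$ by cutting every line in half repeatedly until only single edges remain. The Euclidean norm need not grow at each cut. We construct an indefinite quadratic form $\Psi$ whose value after a cut is always at least $\sqrt2$ times its value before. The form is diagonal in the Fourier basis, so this property reduces to an inequality between $2\times2$ matrices. We then show that $\Psi$ is positive on a large subspace.

\subsection{Construction}

Let $\mathbf e_\theta=(\cos\theta,\sin\theta)^{\top}$. For $\sigma>0$ and a $\pi$-periodic function $\psi$, define
\[D_\psi(\theta)=2\psi(2\theta)\,\mathbf e_\theta\mathbf e_\theta^{\top}+2\psi(2\theta-\sigma)\,\mathbf e_{\sigma-\theta}\mathbf e_{\sigma-\theta}^{\top}-\sqrt2\,\diag\big(\psi(\theta),\psi(\theta+\tfrac\pi2)\big).\]
This matrix is linear in $\psi$. We build a function that makes it positive semidefinite from two parts. Let $A\ge2$ be a large constant.

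\begin{itemize}
\item Let $\nu(\theta)=\min\{1,(\sigma/|\sin\theta|)^{7/4}\}$.
\item Let $r(t)=\sgn(t)|t|^{-1/2}$ and $\kappa(t)=r(t)-r(t-1)$. The function $\kappa$ is positive on $(0,1)$ and negative outside $[0,1]$. It satisfies
\begin{equation}\label{eq:kappa}
2\kappa(2t)+2\kappa(2t-1)=\sqrt2\,\kappa(t).
\end{equation}
Choose a constant $\Gamma>0$ so that $f=1+\Gamma\kappa$ is negative for $A\le|t|\le2A+1$. Let $\phi$ be the $\pi$-periodic function equal to $f(\theta/\sigma)$ for $|\theta|\le A\sigma$, and to $0$ for $A\sigma<|\theta|\le\pi/2$.
\end{itemize}

Set $\psi_\sigma=4\phi-\nu$. For small $\sigma$ we have $\psi_\sigma\ge1$ on $(0,\sigma)$, and $\int_0^\pi|\psi_\sigma|=O(1)$ uniformly in $\sigma$.

\subsection{Analysis}

\begin{lemma}\label{lem:psd}
There are constants $A$ and $\sigma_0>0$ such that $D_{\psi_\sigma}(\theta)\succeq0$ for all $0<\sigma<\sigma_0$ and almost all $\theta$.
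\end{lemma}

\begin{proof}
Replacing $\theta$ by $\theta+\pi/2$ conjugates $D_\psi(\theta)$ by a quarter turn. So we may assume $|\theta|\le\pi/4$. For small $\sigma$, this gives $\phi(\theta+\pi/2)=0$.

\emph{Case 1: $|\theta|>A\sigma$.} Here $\phi$ also vanishes at $\theta$, $2\theta$ and $2\theta-\sigma$, so $D_\phi=0$. Up to factors $1+O(1/A)$, the value $\nu(2\theta-\sigma)$ equals $\nu(2\theta)$, and the coordinates of $\mathbf e_{\sigma-\theta}$ equal $\cos\theta$ and $-\sin\theta$. With $E=\diag(\cos\theta,\sin\theta)$, the two rank-one terms of $D_\nu$ therefore sum to
\[\nu(2\theta)\,E\,\big(4I+O(1/A)\big)\,E.\]
From $\sin2\theta=2\sin\theta\cos\theta$ we get
\[4\nu(2\theta)\cos^2\theta\le2^{1/4}\nu(\theta),\qquad 4\nu(2\theta)\sin^2\theta\le2^{1/4}\nu(\theta+\tfrac\pi2).\]
Since $2^{1/4}<\sqrt2$, a large enough $A$ gives $D_\nu\preceq0$, as required. Fix this $A$, and hence $\Gamma$.

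\emph{Case 2: $\theta=\sigma t$ with $|t|\le A$.} We have $\mathbf e_\gamma\mathbf e_\gamma^{\top}\preceq2\diag(1,\gamma^2)$ for every $\gamma$, and $\sigma^{7/4}\le\nu\le1$. Hence
\begin{equation}\label{eq:far}
D_\nu\preceq\diag\big(8,\ O(\sigma^2)-\sigma^{7/4}\big).
\end{equation}
By the choice of $\Gamma$, we have $\phi(2\theta)\ge f(2t)$ and $\phi(2\theta-\sigma)\ge f(2t-1)$. Thus $D_\phi\succeq F$, where
\[F=2f(2t)\,\mathbf e_{\sigma t}\mathbf e_{\sigma t}^{\top}+2f(2t-1)\,\mathbf e_{\sigma(1-t)}\mathbf e_{\sigma(1-t)}^{\top}-\sqrt2\,\diag(f(t),0).\]
By \eqref{eq:kappa}, the trace of $F$ is $4-\sqrt2$. Each of $F_{12}$ and $F_{22}$ has the form
\[2\chi(t)+2\chi(1-t)+2\Gamma\Big[r(2t)\chi(t)+r(2t-1)\big(\chi(1-t)-\chi(t)\big)-r(2t-2)\chi(1-t)\Big],\]
with $\chi(s)=\sin\sigma s\cos\sigma s$ and $\chi(s)=\sin^2\sigma s$, respectively. These functions vanish at $0$. On $|s|\le A+1$ their Lipschitz constants are $O(\sigma)$ and $O(\sigma^2)$. Each singularity of $r$ is thus multiplied by a factor that vanishes linearly there, and we get $|F_{12}|=O(\sigma)$ and $|F_{22}|=O(\sigma^2)$. For small $\sigma$ it follows that $F_{11}\ge5/2$, and completing the square gives $F\succeq\diag(2,-O(\sigma^2))$. Together with \eqref{eq:far}, this yields
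\[D_{\psi_\sigma}=4D_\phi-D_\nu\succeq\diag\big(0,\ \sigma^{7/4}-O(\sigma^2)\big)\succeq0.\qedhere\]
\end{proof}

For finitely supported $g:\Z^2\to\mathbb C$, define
\[\hat g(\sigma,\theta)=\sum_{h,h'}g(h,h')\,e^{-2\ii(\sigma h+\theta(h'-h))},\qquad\Psi(g)=\iint\psi_\sigma(\theta)\,|\hat g(\sigma,\theta)|^2.\]
The integral uses the uniform probability measure on $(\R/\pi\Z)^2$, and we set $\psi_\sigma=0$ for $\sigma\notin(0,\sigma_0)$. We \emph{cut} $g$ into two functions $g_L,g_R$ as follows. For each $(h,h')$, put $\mu=\lfloor(h+h')/2\rfloor$, and add $g(h,h')$ to both $g_L(h,\mu)$ and $g_R(\mu,h')$.

\begin{lemma}\label{lem:cut}
Every finitely supported $g$ satisfies $\Psi(g_L)+\Psi(g_R)\ge\sqrt2\,\Psi(g)$.
\end{lemma}

\begin{proof}
Write $2\mu=h+h'-j$ with $j\in\{0,1\}$. Substituting, we find that $\hat g_L(\sigma,2\theta)$ is the sum defining $\hat g(\sigma,\theta)$ with each term multiplied by $e^{2\ii\theta j}$. For $\hat g_R(\sigma,2\theta-\sigma)$ the multiplier is $e^{2\ii(\sigma-\theta)j}$, and for $\hat g(\sigma,\theta+\pi/2)$ it is $(-1)^j$. For every real $\gamma$,
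\[e^{2\ii\gamma j}=e^{\ii\gamma}\big(\cos\gamma-\ii(-1)^j\sin\gamma\big).\]
So the vector $\mathbf g=(\hat g(\sigma,\theta),-\ii\hat g(\sigma,\theta+\pi/2))^{\top}$ satisfies
\[|\hat g_L(\sigma,2\theta)|=|\mathbf e_\theta^{\top}\mathbf g|,\qquad|\hat g_R(\sigma,2\theta-\sigma)|=|\mathbf e_{\sigma-\theta}^{\top}\mathbf g|.\]
The maps sending $\theta$ to $2\theta$, $2\theta-\sigma$ and $\theta+\pi/2$ all preserve the measure. Therefore
\[\Psi(g_L)+\Psi(g_R)-\sqrt2\,\Psi(g)=\tfrac12\iint\mathbf g^*D_{\psi_\sigma}(\theta)\,\mathbf g\ge0.\qedhere\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:minor}]
List the steps of a dyadic subinterval of $\{0,\dots,\ell-1\}$ in decreasing order of $\rev$. They alternate between its right and left halves, starting on the right. So a line that enters the interval at height $h$ and leaves at height $h'$ has height $\lfloor(h+h')/2\rfloor$ in the middle.

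Let $g(h,h')$ be a coefficient for each line $Q_{h,h'}$, with $g=0$ elsewhere. Cutting recursively $\log\ell$ times gives functions $g_0,\dots,g_{\ell-1}$. By the previous paragraph, $g_i(h,h')$ is the entry of $M^{\top}g$ at the edge from $(i,h)$ to $(i+1,h')$. In particular $g_i$ is supported on $h'-h\in\{0,1\}$, so $\hat g_i$ has the form $F_0(\sigma)+e^{-2\ii\theta}F_1(\sigma)$. Then $|\hat g_i|^2\le2|F_0|^2+2|F_1|^2$. Integrating first over $\theta$ and using Parseval's identity gives $\Psi(g_i)\le O(1)\|g_i\|^2$. By Lemma~\ref{lem:cut},
\begin{equation}\label{eq:growth}
\sqrt\ell\,\Psi(g)\le\sum_i\Psi(g_i)\le O(1)\,\|M^{\top}g\|^2.
\end{equation}

It remains to find a large subspace on which $\Psi$ is positive. Let $U=\{0<\theta<\sigma<\sigma_0\}$, and define the positive semidefinite form
\[\mathcal E(g)=\iint_{U^c}\big(1+|\psi_\sigma(\theta)|\big)|\hat g|^2.\]
Since $\psi_\sigma\ge1$ on $U$, we have $\Psi(g)\ge\|g\|^2-\mathcal E(g)$. Approximate a continuous function of unit $L^2$ norm supported in $U$ uniformly by trigonometric polynomials. As $\psi_\sigma(\theta)$ is integrable, this gives a finitely supported $g^\circ$, independent of $\ell$, with $\|g^\circ\|=1$ and $\mathcal E(g^\circ)\le1/4$.

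Translation does not change $\mathcal E$. The index set of the lines contains $2p=\Theta(\ell^2)$ translates of $g^\circ$ with disjoint supports. They are orthonormal, so $\mathcal E$ has trace at most $p/2$ on their span. Hence at least $p$ of its eigenvalues there are at most $1/2$. This gives a $p$-dimensional space on which $\Psi(g)\ge\|g\|^2/2$. By \eqref{eq:growth}, $M$ has $p$ singular values of size $\Omega(\ell^{1/4})$.

By the Cauchy--Binet formula, the sum of the squares of the $p\times p$ minors of $M$ is at least the product of the squares of these singular values. There are only $2^{O(\ell^2)}$ minors. So one of them has absolute value at least $\ell^{p/4}\,2^{-O(\ell^2)}=p^{\Omega(p)}$.
\end{proof}

\section{Lower Bounds at Every Density}\label{sec:dense}

We now prove the lower bounds in Theorems~\ref{thm:density}, \ref{thm:dir} and~\ref{thm:undir}. The main step is the following.

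\begin{theorem}[Dense amplifiers]\label{thm:dense}
For every sufficiently large $b$ and every $T\ge1$, there is an amplifier with $O(bT)$ edges, $O(b^4\sqrt{bT})$ nodes and gain $b^{\Omega(bT)}$. It tolerates some $\eps=b^{-O(b)}$.
\end{theorem}

\paragraph{High-Level Approach:} We chain $T$ amplifiers of size $b$, at geometrically increasing scales. We then merge nodes until only about $\sqrt T$ remain. Merging creates new paths, but we arrange that each of them uses an edge from much later in the chain. Such a path is too long to matter.

\subsection{Construction}

Take the amplifier of Theorem~\ref{thm:amp}, of gain $K=b^{\Omega(b)}$. A preserver of a preserver is a preserver. So by the upper bound in Theorem~\ref{thm:density}, which is proved independently in Section~\ref{sec:upper}, we may assume that its weights are integers in $[1,W]$ with $2\le W=b^{O(b)}$, even after normalizing its ports again.

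\paragraph{The chain.} Take copies $1,\dots,T$, and multiply the weights in copy $j$ by $W^j$. Identify the sources of the output port $(u,v;a,a')$ of copy $j$ with those of the input port $(u,v;c,c')$ of copy $j+1$. By \eqref{eq:port} and the scaling,
\begin{equation}\label{eq:link}
w(v,c)-w(u,c)>w(v,a)-w(u,a),\qquad w(u,c')-w(v,c')>w(u,a')-w(v,a').
\end{equation}
Enforce these two inequalities by Lemma~\ref{lem:compare}, with $(p,q)=(c,a)$ and $(p,q)=(a',c')$. The two new sinks form \emph{link $j$}. Give the lighter edge into each of them weight $W^j$. Then the weights in link $j$ are multiples of $W^j/2$ between $W^j$ and $2W^{j+2}$.

\paragraph{The folded graph.} Let \emph{group $j$} consist of the sinks of link $j$ and the nodes of copy $j$ that are not in copy $j-1$. Number the nodes $1,\dots,N$ group by group, and identify each node with its number. Let $L=2b+4$. A group has at most $L/2$ nodes, and the ends of an edge differ by at most $L$. The \emph{level} of a node is the largest number of edges on a path ending there, which is at most $b$.

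Put $Z=\lceil10L^2\sqrt N\rceil$. Merge nodes of the same level $i$ whenever they are congruent modulo $Z+3L^2i$. As an exception, leave unmerged the sources of the first input port and the last output port. Keep all edges and weights. The result is a DAG with $O(L^4\sqrt N)=O(b^4\sqrt{bT})$ nodes.

\subsection{Analysis}

\begin{lemma}\label{lem:chain}
The chain is an amplifier of gain $K^T$ that tolerates every $\eps<1/(4bW^2)$.
\end{lemma}

\begin{proof}
Copies meet only at sources, and links contain only sinks. So every path between two nodes of a copy stays in that copy, and a preserver of the chain restricts to a preserver of each copy. It also satisfies \eqref{eq:link}. Adding those two inequalities shows that the input value of copy $j+1$ exceeds the output value of copy $j$. The gains therefore multiply.

For any two nodes, there is a $j$ such that all paths between them lie in copies $j,j+1$ and link $j$. Their lengths are multiples of $W^j/2$ and are at most $2bW^{j+2}$. So every $(1+\eps)$-approximate shortest path is exactly shortest.
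\end{proof}

Suppose that $t$ is reachable from $s$ in the chain. A path between their images in the folded graph is \emph{spurious} if it is not the image of an $s\leadsto t$ path.

\begin{lemma}\label{lem:fold}
Every spurious path is more than twice as long as every $s\leadsto t$ path in the chain.
\end{lemma}

\begin{proof}
Let the path visit levels $i_0<\dots<i_r$. At its $h$th node it arrives at an original node $p_h$ and leaves from an original node $p'_h$, where we set $p_0=s$ and $p'_r=t$. Then $p'_h-p_h=k_h(Z+3L^2i_h)$ for an integer $k_h$ with $|k_h|\le N/Z$. Since the path is spurious, some $k_h$ is nonzero. With $S_h=k_0+\dots+k_h$, we have
\begin{equation}\label{eq:fold}
p'_h-s=ZS_h+3L^2\sum_{g\le h}i_gk_g+e_h,\qquad|e_h|\le L^2,
\end{equation}
where $e_h$ is the total displacement along edges. The middle term has absolute value at most $3L^4N/Z\le Z/10$.

Take $h=r$, and note that $|t-s|\le L^2\le Z/10$. Equation \eqref{eq:fold} first gives $S_r=0$. It then gives $3L^2|\sum_gi_gk_g|\le2L^2$, so $\sum_gi_gk_g=0$. Summing by parts,
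\[\sum_{h<r}(i_{h+1}-i_h)S_h=0.\]
The $S_h$ are not all zero, so $S_h\ge1$ for some $h<r$. For this $h$, equation \eqref{eq:fold} gives $p'_h-s\ge Z/2\ge5L^2$.

If $s$ is in group $j$, then $p'_h$ is in group $j+2L$ or later. The edge leaving $p'_h$ therefore has weight at least $W^{j+2L-1}>4bW^{j+3}$. Every path from $s$ in the chain has length at most $2bW^{j+3}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
The folded graph has no parallel edges, since by Lemma~\ref{lem:fold} each would be longer than the other. The same lemma shows that the two outer ports remain ports. Let $\eps=1/(5bW^2)$. In a $(1+\eps)$-stretch preserver of the folded graph, no spurious path is shortest. So the same weights give a $(1+\eps)$-stretch preserver of the chain, and Lemma~\ref{lem:chain} applies.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorems~\ref{thm:density} and~\ref{thm:dir}]
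Let $R=n^2/m$ in the exact case, and $R=\min\{n^2/m,\lambda\}$ otherwise. Let $b=\max\{b_0,\lfloor R^{1/8}\rfloor\}$ and $T=\lfloor cm/b\rfloor$, where $b_0$ is a large constant and $c>0$ is small in terms of $b_0$. The amplifier has $O(cm)\le m$ edges and $O(b_0^4\sqrt{cRm})\le n$ nodes, and we pad it with isolated nodes. Its gain is $R^{\Omega(m)}$. In the approximate case it tolerates $\eps$, because $b\log b=o(\lambda)$ as $\lambda\to\infty$ and $\eps_0$ is small. Now apply Lemma~\ref{lem:convert}.
\end{proof}

\subsection{Approximate Version for Undirected Graphs}\label{sec:approx}

Part (c) of Lemma~\ref{lem:convert} adds large constants to the weights, which ruins the tolerance. We therefore apply it to small blocks, and chain the blocks afterwards.

\paragraph{Construction:} The proof above gives an undirected $(n_0,m_0)$-graph with edges $f,f'$ as in Lemma~\ref{lem:convert}(c), where $K=(n_0^2/m_0)^{\Omega(m_0)}$. By the upper bound in Theorem~\ref{thm:density}, we may give it integer weights at most $W=(n_0^2/m_0)^{O(m_0)}$. Take $T=\lfloor n/n_0\rfloor$ copies. Identify $f'$ in each copy with $f$ in the next, rescaling the copies so that the weights agree.

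\begin{lemma}\label{lem:glue}
If $\eps<1/(n_0W^2)$, then every $(1+\eps)$-stretch preserver of this graph has aspect ratio at least $K^T$.
\end{lemma}

\begin{proof}
A simple path between two nodes of a copy can leave that copy only for an excursion between the ends of a shared edge. Such an excursion is at least $1+1/W$ times as long as the shared edge. Indeed, by induction we may replace its own excursions into further copies by shared edges. This leaves a path in the adjacent copy, where the shared edge is uniquely shortest and the weights are integers at most $W$ up to scaling.

Now measure lengths in the units of one copy. Its distances are at most $n_0W$. Any path between its nodes that leaves the copy, or is not shortest, is too long by at least $1/W$. Hence a $(1+\eps)$-stretch preserver restricts to an exact preserver of each copy. The inequalities $w_H(f')\ge Kw_H(f)$ then multiply.
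\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:undir}]
Lemma~\ref{lem:glue} applies if $m_0\log(n_0^2/m_0)\le c\lambda$, for a small constant $c>0$. If $R$ exceeds a large constant $R_0$, take $n_0=\lfloor d\sqrt R\rfloor$ and $m_0=\lfloor dn_0\rfloor$. The left side is then $O(d^2\sqrt R\log R)\le cd^2R\le c\lambda$. If $R\le R_0$, then $d$ is large, because $n$ and $\lambda$ are. In this case take $n_0=\lfloor cd\rfloor$ and $m_0=\binom{n_0}2$, so that the left side is at most $n_0^2\le c\lambda$. In both cases $n_0\le n$, there are at most $dn\le m$ edges, and $K^T=R^{\Omega(dn)}$.

For planar graphs, use the blocks that come from Theorem~\ref{thm:amp}, with $n_0=m_0=\min\{n,\lfloor\sqrt\lambda\rfloor\}$. Gluing planar graphs along an edge keeps them planar.
\end{proof}

Planar blocks with $n_0=m_0=t$ give a planar graph of treewidth less than $t$ whose exact preservers have aspect ratio $t^{\Omega(n)}$. This holds for all sufficiently large $t\le n$, and it matches Lin's treewidth bound.

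\section{Upper Bounds}\label{sec:upper}

\paragraph{High-Level Approach:} We describe suitable weights by linear inequalities, take a vertex of the resulting polyhedron, and clear denominators. Define the \emph{cost} of a list of linear equations as the product of the $\ell_1$ norms of its rows, including the right-hand sides. Suppose that a nonsingular square integer system has cost $\Pi$. By Cramer's rule and Hadamard's inequality, a positive integer multiple of its solution is integral and has entries at most $\Pi$. To reduce the cost, we introduce variables for the distances between randomly sampled nodes.

\subsection{Exact Version}

Fix shortest paths $P(s,t)$ that are closed under taking subpaths, by breaking ties with a small generic perturbation. For a node $s$ and an edge $(u,v)$ reachable from it, the \emph{slack} is the linear form
\[x(P(s,u))+x(u,v)-x(P(s,v)).\]
Undirected edges are considered in both directions. Along any $s\leadsto t$ walk $Q$, the slacks sum to $x(Q)-x(P(s,t))$.

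\begin{lemma}\label{lem:sample}
Consider a graph, possibly with loops and parallel edges, in which at most $\nu$ nodes meet non-loop edges. Suppose we are given at most $2\mu$ equations, each setting a slack equal to $0$, to $1$, or to $1$ plus a variable. By adding auxiliary variables together with their defining equations, we can rewrite this list to have cost $(2+\nu^2/\mu)^{O(\mu)}$.
\end{lemma}

\begin{proof}
Sample each node independently with probability $q=\min\{1,\sqrt\mu/\nu\}$. Add a variable for $x(P(s,t))$ whenever $s\ne t$ are both sampled and the path exists. In expectation there are at most $\mu$ of these. If $P(s,t)$ has a sampled interior node, define its variable as the sum of the two variables obtained by splitting there. Otherwise define it as the sum of its edges. For a path with $k$ edges, the second case contributes $k(1-q)^{k-1}\le1/q$ terms in expectation.

In the given equations, replace the part of each path between its first and last sampled nodes by a variable. In expectation at most $2/q$ edges of the path remain. By Markov's inequality, some sample gives $r\le C\mu$ rows of total norm at most $C\mu/q$, for an absolute constant $C$. By the AM--GM inequality, the cost is at most $(C\mu/(qr))^r\le(e/q)^{C\mu}$.
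\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:density}]
After a small perturbation, $G$ has unique shortest paths. Every slack is then either identically zero or positive at $w$. Require $x(e)\ge1$ for each edge, and require each nonzero slack to be at least $1$. A large multiple of $w$ is feasible. Every feasible $x$ is a preserver, as we see by summing slacks along a path. The polyhedron contains no line, so it has a vertex, which is determined by at most $m$ tight constraints. Apply Lemma~\ref{lem:sample} with $\nu=n$ and $\mu=m$. The rows $x(e)=1$ contribute a further factor of at most $2^m$. Since $n^2/m>2$, the total cost is $(n^2/m)^{O(m)}$.
\end{proof}

\subsection{Approximate Version}

We now prove the upper bounds in Theorems~\ref{thm:dir} and~\ref{thm:undir}. With stretch, a comparison between two paths depends only on a window of nearby scales. We either treat a window much as in the exact version, or fix the ratios of its weights using $O(\lambda)$ bits, whichever is cheaper.

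\paragraph{Construction:} Let $\eta=\eps/4$ and $\Lambda=\lceil20\lambda/\eta\rceil=2^{O(\lambda)}$. We will lose at most three factors of $1+\eta$, and $(1+\eta)^3\le1+\eps$.

If $G$ is undirected, first pass to the greedy spanner \cite{ADDJS}. That is, scan the edges by increasing weight, and discard $e$ if the edges already kept join its ends by a path of length at most $(1+\eta)w(e)$. This stretches distances by at most $1+\eta$. At the end, we give each discarded edge a weight exceeding the total weight of the kept edges.

Partition the edges into \emph{classes} $E_1,E_2,\dots$, of sizes $m_1,m_2,\dots$, as follows. Put $m_0=1$ and $E_j=\emptyset$ for $j\le0$. Let $\tau_j$ be the smallest weight not yet assigned, and let $E_j$ contain the edges with weights in $[\tau_j,\Lambda m_{j-1}\tau_j)$. Then $w(E_j)\le m_j\tau_{j+1}\le\tau_{j+2}/\Lambda$ whenever $E_{j+2}$ exists. Round each weight in $E_j$ up to $a_e\tau_j/\Lambda$, for an integer $a_e\le\Lambda^2m_{j-1}$. This changes it by a factor of at most $1+\eta$. From now on $w$ denotes the rounded weights. Write $s_j(x)=x(E_1\cup\dots\cup E_j)$. Summing a geometric series gives
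\begin{equation}\label{eq:tail}
s_{j-2}(w)\le4\tau_j/\Lambda\le\eta\tau_j/(5\lambda).
\end{equation}

The $j$th \emph{window} is $F_j=E_{j-1}\cup E_j$. Let $\mu_j=|F_j|$. If $G$ is directed, put $\nu_j=\mu_j$.

If $G$ is undirected, let $G_j$ be the graph on the edges $F_j$ obtained by contracting all lighter classes. Let $n_j$ be the drop in the number of connected components when $E_j$ is added to $E_1\cup\dots\cup E_{j-1}$, and put $\nu_j=2(n_{j-2}+n_{j-1}+n_j)$. At most $2(n_{j-1}+n_j)$ nodes of $G_j$ meet non-loop edges. By \eqref{eq:tail} and the greedy rule, no edge of $E_j$ is a loop in $G_j$, and no two are parallel. Applying this to $j$ and $j-1$ gives $\mu_j\le\nu_j^2$. Also $\sum_j\nu_j\le6n$.

In both cases let $c_j=\mu_j\log(2+\nu_j^2/\mu_j)$. Call window $j$ \emph{cheap} if $c_j\le\lambda$, and \emph{expensive} otherwise. A class is \emph{frozen} if it lies in an expensive window. A frozen class has a single variable $y_j$, and we set $x(e)=a_ey_j$ on its edges. Every other edge has its own variable $x(e)$. All these variables must be at least $1$. We also treat each $s_j$ as a variable, defined by $s_j=s_{j-1}+x(E_j)$.

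Call a path $Q$ \emph{bad} if $w(Q)>(1+\eta)w(P)$, where $P$ is a fixed shortest path with the same endpoints. Assign $Q$ to window $j$, where $E_j$ is the heaviest class meeting $P\cup Q$. The remaining constraints are as follows.
\begin{itemize}
\item For a cheap window of an undirected graph, require every slack of $G_j$ to be nonnegative. If a slack exceeds $s_{j-2}$ at $w$, require it to be at least $s_{j-2}+1$.
\item For any other window, require $x(Q\cap F_j)-x(P\cap F_j)\ge s_{j-2}+1$ for each bad path $Q$ assigned to it.
\end{itemize}

\begin{lemma}
A large multiple of $w$ is feasible, and no bad path is shortest under a feasible $x$.
\end{lemma}

\begin{proof}
A bad path assigned to window $j$ has $w(Q)\ge\tau_j$, and so $w(Q)-w(P)\ge\eta\tau_j/2$. By \eqref{eq:tail},
\[w(Q\cap F_j)-w(P\cap F_j)>\lambda\,s_{j-2}(w).\]
This gives feasibility. A constraint of the second kind implies $x(Q)>x(P)$ directly.

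In a window of the first kind, $P$ and $Q$ become walks in $G_j$ with the same endpoints. The walk $Q$ has at most $\mu_j\le\lambda$ edges, so by the displayed inequality one of its slacks exceeds $s_{j-2}$ at $w$. Summing slacks gives $x(Q)>x(P^*)+s_{j-2}(x)$, where $P^*$ is the chosen shortest path in $G_j$. But $P^*$ and the contracted classes together contain a path between the ends of $Q$. Its length is at most $x(P^*)+s_{j-2}(x)$.
\end{proof}

\begin{lemma}\label{lem:bits}
There is a feasible integer vector $x$ with
\[\log\max_ex(e)=O\Big(\sum_j\min\{\lambda,c_j\}+\sum_j\log(m_j+2)\Big).\]
\end{lemma}

\begin{proof}
Take a vertex of the polyhedron and a nonsingular square system defining it. To bound the determinants in Cramer's rule, we factor $\Lambda^2m_{j-1}m_j$ out of the column of each $y_j$ and estimate the cost of what remains. There are at most two frozen classes per expensive window, so these factors fit within the stated bound. So do the multipliers $a_e$. After this scaling, no row has larger norm than it has when written in terms of the $x(e)$.

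The rows that define the $s_j$ cost at most $\prod_j(m_j+2)$. Rows that set a variable to $1$ cost at most $2$ each. There is at most one of them for a frozen class, and at most $m_j\le c_j\le\lambda$ for any other class. An expensive window involves only three variables, so it contributes at most three rows, each of norm at most $4$. A cheap window contributes at most $\mu_j+1$ rows. In the directed case each has norm at most $\mu_j+2$, for a cost of $2^{O(c_j)}$. In the undirected case, Lemma~\ref{lem:sample} rewrites them with cost $2^{O(c_j)}$. Finally, positive integer multiples of a feasible point are feasible.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorems~\ref{thm:dir} and~\ref{thm:undir}]
For directed graphs, $\min\{\lambda,c_j\}=O(\mu_j\log\lambda)$ and $\sum_j\mu_j\le2m$. So Lemma~\ref{lem:bits} gives weights $\lambda^{O(m)}$. Take the better of this and Theorem~\ref{thm:density}.

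For undirected graphs, the second sum in Lemma~\ref{lem:bits} is $O(n)$, since $1\le m_j\le\nu_j^2$. Also $c_j=O(\nu_j^2)$, so
\[\min\{\lambda,c_j\}\le\sqrt{\lambda c_j}=O(\nu_j\sqrt\lambda).\]
The first sum is thus $O(n\sqrt\lambda)$, which settles the case $d=\sqrt\lambda/2$.

Otherwise $d=m/n$. Put $Y=\lambda/d^2\ge4$. If $\nu_j^2/\mu_j\le Y^2$, then $c_j=O(\mu_j\log Y)$. If not, then $c_j=O(\nu_j^2/Y)$, and so $\sqrt{\lambda c_j}=O(\nu_jd)$. The first sum is therefore $O(m\log Y)$. Again take the better of this and Theorem~\ref{thm:density}. The bound for planar graphs is the case $m=3n$.
\end{proof}

\appendix
\section{Proof of Lemma~\ref{lem:perturb}}

\begin{proof}
Let $X=\beta^3$. We perturb the rows of $[B\mid0]$ one at a time. Suppose that the first $i-1$ rows have been perturbed and are independent modulo every prime. Add to row $i$ a uniformly random vector $c\in\{-X,\dots,X\}^{p+1}$.

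The determinant of the first $p$ columns of the whole matrix is an affine function of $c$. Since $c$ and $-c$ are equally likely, with probability at least $1/2$ its absolute value does not decrease. Call a prime $q$ \emph{bad} if the new row lies in the span of the earlier rows modulo $q$. It suffices to show that a bad prime exists with probability less than $1/2$.

The span of the earlier rows has codimension at least $2$ modulo $q$. So for $q$ to be bad, two coordinates of $c$ must take residues determined by the others. This has probability at most $(1/q+1/X)^2$. Summing over the primes $q\le2X+1$ gives at most
\[\frac14+\sum_{k\ge1}\frac1{(2k+1)^2}+o(1)<0.49+o(1).\]

For larger primes, choose $i-1$ columns in which the earlier rows have determinant $\delta\ne0$, with $\delta=1$ if $i=1$. Choose two further columns $j,j'$. Let $g$ and $g'$ be the minors obtained by adding the new row and column $j$ or $j'$, respectively. All three minors have absolute value $2^{O(p\beta)}$. In particular $\delta$ has $O(p\beta)$ prime factors. By the estimate above, the probability that a large one is bad is $O(p\beta/X^2)$.

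Now fix all coordinates of $c$ except $c_j$ and $c_{j'}$. Up to additive constants, $g=\pm\delta c_j$ and $g'=\pm\delta c_{j'}$. Every bad prime divides both. The probability that $g=0$ is at most $1/X$. Otherwise $g$ has $O(p\beta)$ prime factors. Each one that exceeds $2X+1$ and does not divide $\delta$ divides $g'$ for at most one value of $c_{j'}$. So the total probability of a large bad prime is $O(p\beta/X)=o(1)$, as required.
\end{proof}

\end{document}
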